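\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
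\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Crimp}{Crimp}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Harder--Narasimhan degenerations of Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the CM line bundle, together with a suitable norm on test configurations, defines a $\Theta$-stratification of the stack of all canonically polarized Gorenstein curves in characteristic $0$, reduced or not. The semistable locus consists of the Deligne--Mumford stable curves. This answers a question of Alper and Halpern-Leistner. For reduced curves, the centers of the strata have projective good moduli spaces. We also show that the analogous statement fails for curves with a fixed normalization, and that the space of crimpings of $\bP^1$ of corank at least $2$ is not projective.
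\end{abstract}

\tableofcontents

\section{Introduction}

An unstable vector bundle on a curve still has a place in moduli theory. It has a canonical degeneration, given by its Harder--Narasimhan filtration, and the bundles with a fixed type of degeneration form a stratum in the stack of all bundles. The notion of a $\Theta$-stratification \cite{HL} extends this structure to other moduli problems, such as that of Fano varieties \cite{BHLX}. This paper constructs a $\Theta$-stratification for the curves themselves, with the stable curves as its open stratum.

The stack in question is $\cM_g^{\mathrm{cp}}$, which parameterizes Gorenstein curves with ample dualizing sheaf. Its points can be non-reduced, non-smoothable, and of large embedding dimension. Alper and Halpern-Leistner ask in \cite[Problem 6.8]{AHL} whether the CM line bundle and a suitable norm on test configurations define a $\Theta$-stratification of $\cM_g^{\mathrm{cp}}$ with semistable locus $\overline{\cM}_g$. Our main result, Theorem~\ref{T:main}, says that they do. The norm is the $L^\infty$-norm, refined by lower order terms.

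The optimal degeneration of a curve is explicit. At a singular point other than a node, each reduced branch sprouts a rational curve, with weight $1/(c-1)$ if the conductor has order $c$ on that branch. Along a non-reduced component, the curve degenerates to the associated graded of a canonical self-dual filtration of the local ring at the generic point. The limit is again Gorenstein and canonically polarized.

The semistable locus itself was already understood. The relation between K-semistability and singularities goes back to Odaka \cite{Od}, and \cite{AHL} notes that curves which are not stable can be destabilized in $\cM_g^{\mathrm{cp}}$. The closest earlier work is that of Tasin and Viviani \cite{TV}, who study semistability for the Hassett--Keel line bundles. They degenerate a reduced Gorenstein singularity to one with a $\bG_m$-action and glue this to a weighted blow-up of the normalization. At a reduced singular point our degeneration is of this kind, and we do not claim it as new. The weights $1/(c-1)$ also appear in the work of Chen and Yu \cite{CY}, and the limit curves are those studied in \cite{AFS}. Bozlee, Guevara and Smyth \cite{BGS} stratify reduced curves by combinatorial type. What we add is the treatment of non-reduced curves, the optimality and uniqueness of the degeneration, and its behavior in families.

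Two observations drive the proof. First, for the $L^\infty$-norm there is a single polarization that bounds all competitors from below, one component at a time. Second, the remaining ambiguity lies at the generic points of the non-reduced components, where it is a convex problem with a lexicographic solution. Breaking ties with a finer norm is suggested by \cite{BHLX}. The convexity argument follows Kempf \cite{Ke}, and its lexicographic form is Schmeidler's construction of the nucleolus \cite{Sch}.

In Section~\ref{S:reduced} we apply this to the moduli of reduced singular curves. Dai, Halpern-Leistner, Sun, Tang and Veliz \cite{DHSTV} constructed the proper algebraic space $\Crimp^d(X)$ of crimpings of a proper scheme $X$. They used it to obtain a $\Theta$-stratification and a proper good moduli space for unibranch curves with normalization $\bP^1$. We obtain projective good moduli spaces for the centers of all strata of reduced curves, in every genus and with any number of branches (Theorem~\ref{T:centers}). It is essential that new components are allowed to appear: Proposition~\ref{P:crimp} shows that the result of \cite{DHSTV} cannot be extended to all crimpings of $\bP^1$.

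\subsection*{Author's note}

Our norm takes values in an ordered extension of $\bR$. Remark~\ref{R:Lp} shows that the usual $L^p$-norms do not suffice, but we do not decide whether some real-valued or quadratic norm does. We make no claim about moduli spaces for the centers of the non-reduced strata, or about the other line bundles of the Hassett--Keel program.

\section{The stratification of canonically polarized curves}

Fix $g\geq 2$ and an algebraically closed base field $\Bbbk$ of characteristic $0$. Individual curves are defined over algebraically closed extensions $k$ of $\Bbbk$.

\begin{defn}
A \emph{canonically polarized curve} of genus $g$ is a proper Gorenstein scheme $C$ of pure dimension one with $\chi(\cO_C)=1-g$ and $\omega_C$ ample. It is \emph{stable} if its only singularities are nodes. We write $\cM=\cM_g^{\mathrm{cp}}$ for the stack of flat proper families of canonically polarized curves.
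\end{defn}

The stack $\cM$ is open in the stack of all curves, so it is algebraic and locally of finite type \cite{Stacks}. It has affine diagonal, because $\omega$ is a polarization. The stacks $\Filt(\cM)$ and $\Grad(\cM)$ of maps to $\cM$ from $\Theta=\bA^1/\bG_m$ and from $B\bG_m$ are algebraic and locally of finite type \cite[Proposition 1.1.2]{HL}.

Write $L=\omega_C$ and $H_m=H^0(C,L^m)$. Only sufficiently divisible $m$ will matter, so \emph{$m\gg0$ always means $m=N!$ with $N$ large}. A \emph{filtration} $f$ of $C$ is a map $\Theta_k\to\cM$ with an isomorphism $f(1)\cong C$. Equivalently, it is a $\bG_m$-equivariant family $\cX\to\bA^1=\Spec k[t]$ of canonically polarized curves with $\cX_1\cong C$. It defines a multiplicative filtration of the canonical ring,
\[
F^\lambda H_m=\{s\in H_m \mid t^{-\lambda}s\in H^0(\cX,\omega_{\cX/\bA^1}^m)\},
\]
and $\cX$ is the $\Proj$ of the Rees algebra of $F$. We identify two filtrations of the canonical ring if they agree on a Veronese subring. Base change along $t\mapsto t^N$ \emph{rescales} $f$.

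The \emph{weights} of $F$ on $H_m$ are the integers $\lambda$, counted with multiplicity $\dim F^\lambda H_m/F^{\lambda+1}H_m$. For $m\gg0$ their sum is a polynomial of degree at most two in $m$. By Serre duality this polynomial is invariant under $m\mapsto 1-m$, so
\begin{equation}\label{E:total}
\sum\lambda=\binom m2\kappa(f)+\text{constant}.
\end{equation}
The number $\kappa(f)$ is the weight of the CM line bundle $\det R\pi_*\omega^2\otimes(\det R\pi_*\omega)^{-1}$.

\begin{defn}[The numerical invariant]
Summing over the weights on $H_m$, set
\[
\|f\|_m=\frac1m\Big(\sum|\lambda|^{m^2}\Big)^{1/m^2},\qquad \mu_m(f)=-\frac{\kappa(f)}{\|f\|_m},
\]
with $\mu_m(f)=0$ if $\kappa(f)=0$. Let $\Gamma$ be the ultrapower of $\bR$ for a non-principal ultrafilter on the set of factorials. Let $\mu(f)\in\Gamma$ be the class of the sequence $\mu_m(f)$, and let $M(C)$ be the supremum of $\mu(f)$ over all filtrations of $C$, including the trivial one.
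\end{defn}

The formula for $\|\cdot\|_m$ makes sense for real cocharacters of any torus acting on a curve. It defines a norm on graded points, and $\mu$ is a numerical invariant with values in the totally ordered field $\Gamma$, in the sense of \cite{HL}. The limit $\sigma(f)=\lim_m\|f\|_m$ is the $L^\infty$-norm of $f$. It is the largest absolute value of a weight of $\omega$ at a fixed point of $\cX_0$. Both $\mu$ and $\sigma$ are locally constant on $\Filt(\cM)$. The ultrafilter serves only to order the strata, since every inequality that we prove holds for all $m\gg0$.

Recall that $\mu$ \emph{defines a $\Theta$-stratification} if the following hold \cite[Section 2.1]{HL}. The supremum $M(C)$ is attained, and the loci $\cM_{\leq c}=\{M\leq c\}$ are open. For $c>0$, the maximizing filtrations of curves with $M=c$, suitably scaled, form a union of connected components $\cS_c\subset\Filt(\cM_{\leq c})$. Finally, $\ev_1:\cS_c\to\cM_{\leq c}$ is a closed immersion with image $\{M=c\}$. In characteristic $0$ it suffices for $\ev_1$ to be finite and radicial \cite[Corollary 2.1.9]{HL}.

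\begin{thm}\label{T:main}
\begin{enumerate}
\item If $C$ is stable, then $\kappa(f)\geq0$ for every filtration $f$ of $C$. Otherwise $C$ has a filtration $f_C$ with $\kappa(f_C)<0$ and the following property: every filtration $f$ of $C$ either agrees with $f_C$ up to rescaling, or satisfies $\mu_m(f)<\mu_m(f_C)$ for $m\gg0$.
\item The numerical invariant $\mu$ defines a $\Theta$-stratification of $\cM_g^{\mathrm{cp}}$, whose semistable locus is the stack of stable curves.
\end{enumerate}
\end{thm}

\begin{rem}
We impose no condition on $H^0(C,\cO_C)$, and we allow $C$ to be disconnected. A $\Theta$-stratification restricts to any closed substack, because a map $\Theta_T\to\cM$ factors through a closed substack as soon as its restriction to $T\times\{1\}$ does. This applies to the reduced closed substack of connected curves and to the closure of $\cM_g$. In both cases the semistable locus is exactly $\overline{\cM}_g$.
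\end{rem}

\begin{rem}\label{R:Lp}
Let $D$ be a smooth curve of genus at least two, and let $C=D\times\Spec k[x,y]/(x^2,y^2)$. Giving $x$ and $y$ weights $a,b\geq0$, not both zero, defines a filtration whose weights on $H_m$ are all $-m(a+b)+O(1)$. By H\"older's inequality, each of these filtrations maximizes the ratio of $-\kappa$ to the $L^p$-norm of the limit distribution of $\lambda/m$, for every $p\in[1,\infty]$. So lower order terms are needed for uniqueness.
\end{rem}

Let $\nu:\widetilde C\to C$ be the normalization of the union of the components along which $C$ is generically reduced. Define the \emph{conductances} $c_q$ by $\nu^*L=\omega_{\widetilde C}(\sum c_qq)$, where the two sides are identified generically in the usual way. We write $t_q$ for a local parameter at $q$. The following lemma is standard; compare \cite[Lemma 2.13]{BC}.

\begin{lem}\label{L:branches}
The sheaf $\nu_*\cO_{\widetilde C}(-\sum c_qq)$, extended by zero on the other components, is contained in $\cO_C$. In particular $c_q\geq0$. Moreover, $c_q=0$ if and only if $\nu(q)$ is a smooth point, and $c_q=1$ if and only if $\nu(q)$ is a node.
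\end{lem}

\begin{proof}
The inclusion is the trace map $\nu_*\omega_{\widetilde C}\to\omega_C$. Let $(O,\fm)$ be the completed local ring at $\nu(q)$. If $c_q=0$, then $O$ contains the idempotent of the branch $q$, so $O=k[[t_q]]$. If $c_q=1$, then $O$ is singular and $\fm=t_qk[[t_q]]\times\fm'$, where $(O',\fm')$ is the image of $O$ in the remaining factors of its total ring of fractions. Since $O$ is Gorenstein, it has colength at most one in $(\fm:\fm)=k[[t_q]]\times(\fm':\fm')$. This forces $(\fm':\fm')=O'$. As $(O':\fm')\neq O'$, the ideal $\fm'$ is then invertible. Hence $O'$ is regular and $O$ is a node. The converses are clear.
\end{proof}

We let $P=P(C)=\{p\in\widetilde C\mid c_p\geq2\}$, and we let $\Xi$ be the set of generic points $\xi$ at which $A_\xi=\cO_{C,\xi}$ is not reduced. For an irreducible component $C_j$ with normalization $\widetilde C_j$, let $d_j=\deg L|_{\widetilde C_j}>0$. If $C$ is generically reduced along $C_j$, we call $C_j$ a \emph{reduced component}, and set
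\[
\ell_j=2g(\widetilde C_j)-2+\#\{q\in\widetilde C_j\mid c_q>0\},\qquad\text{so that}\qquad d_j-\ell_j=\sum_{p\in P\cap\widetilde C_j}(c_p-1).
\]
Since $d_j>0$, we have $\ell_j\geq-1$, and hence $c_p-1\leq2g-1$. If $\ell_j\leq0$, then $\widetilde C_j$ is rational and meets $P$. Finally, define
\[
\beta_j=\begin{cases}d_j+\ell_j&\text{if }\ell_j\geq0,\\ d_j^2/(d_j+1)&\text{if }\ell_j=-1,\end{cases}\qquad\qquad \beta(C)=\sum_{C_j\text{ reduced}}\beta_j.
\]

\subsection{Self-dual filtrations of Artinian rings}

Let $(A,\fn)$ be an Artinian Gorenstein local $\mathbb Q$-algebra of length $n\geq2$. We consider decreasing, left continuous, real-indexed filtrations, and write $J^{>a}=\bigcup_{b>a}J^b$.

\begin{defn}
A \emph{self-dual filtration of level $e>0$} on $A$ is a filtration by ideals $J^a$ such that
\[
J^0=A,\qquad J^aJ^b\subset J^{a+b},\qquad \Ann(J^a)=J^{>e-a}.
\]
Its \emph{weights} are the numbers $a$, counted with multiplicity $\len(J^a/J^{>a})$.
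\end{defn}

In particular $J^{>e}=0$, so $J^{>0}\subset\fn$. Changing the level only rescales the filtration.

\begin{lem}\label{L:exist}
The ring $A$ has a self-dual filtration.
\end{lem}

\begin{proof}
Let $I$ be maximal among ideals with $I^2=0$, and let $I'=\Ann(I)\supset I$. The socle has square zero, so $I\neq0$ and $I'\subset\fn$. Let $i$ be minimal with $\fn^iI'\subset I$. If $i\geq2$, then $I+\fn^{i-1}I'$ has square zero, because $\fn^{2i-2}I'^2\subset II'=0$. This contradicts maximality, so $I'^2\subset\fn I'\subset I$. Now take $J^a$ to be $A$, $I'$, $I$, $0$ for $a$ in $(-\infty,0]$, $(0,e/2]$, $(e/2,e]$, $(e,\infty)$ respectively.
\end{proof}

Choose a coefficient field $E\subset A$ and an $E$-linear map $\tr:A\to E$ that is nonzero on the socle. The pairing $\tr(xy)$ is perfect, and the orthogonal of an ideal is its annihilator. A basis $x_1,\dots,x_n$ of $A$ and a vector $u\in\bR^n$ define a filtration $J^a=\operatorname{span}\{x_i\mid u_i\geq a\}$. This filtration is self-dual of level $e$ if and only if
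\begin{equation}\label{E:polytope}
\begin{gathered}
u_i\geq0,\qquad u_l\geq u_i+u_j\ \text{ if $x_l$ occurs in $x_ix_j$},\\
u_i+u_j\leq e\ \text{ if }\tr(x_ix_j)\neq0,\qquad \sum u_i=ne/2.
\end{gathered}
\end{equation}
Indeed, the third condition says that $J$ is contained in the dual filtration, whose weights are $e-u_i$, and the fourth then forces equality. These conditions define a compact convex polytope. It depends only on the \emph{pattern} of the basis, by which we mean the set of nonzero structure constants and nonzero values $\tr(x_ix_j)$.

We compare two filtrations by listing their weights in increasing order and using the lexicographic order.

\begin{lem}\label{L:artin}
There is a unique lexicographically largest self-dual filtration $J_*$ of level $e$ on $A$. It has the following properties.
\begin{enumerate}
\item If $J\neq J_*$ is self-dual of level $e$, and $a$ is the least number with $J^{>a}\neq J_*^{>a}$, then $J^{>a}\subsetneq J_*^{>a}$.
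\item The weights of $J_*$ are integers, provided that $e$ is divisible by an integer depending only on $n$.
\item The formation of $J_*$ commutes with extension of the field $E$.
\item The ring $\gr A=\gr_{J_*}A$ is Gorenstein, and its own largest filtration is the one given by its grading.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many patterns. On the intersection of one polytope \eqref{E:polytope} with a chamber $u_{i_1}\leq\dots\leq u_{i_n}$, the lexicographic maximum is attained at a vertex. With Lemma~\ref{L:exist}, this shows that a largest filtration $J_*$ exists and proves (2).

For (1), choose a basis adapted to both $J$ and $J_*$, with weight vectors $u$ and $u^*$. Then $a$ is the least value of $\min(u_i,u_i^*)$ over the indices with $u_i\neq u_i^*$. The midpoint $(u+u^*)/2$ also satisfies \eqref{E:polytope}. It has the same entries below $a$ as $u^*$, and its $i$-th entry equals $a$ only if $u_i=u_i^*=a$. Since the midpoint is not larger than $u^*$, the equality $u_i^*=a$ implies $u_i=a$. This proves (1), which implies uniqueness.

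For (3), uniqueness shows that the largest filtration of $A\otimes_E\overline E$ is Galois invariant. So it descends to $A$, where it must be $J_*$. The set of patterns that occur does not change under an extension of algebraically closed fields.

For (4), we may assume that the weights are integers. Self-duality says that $\tr$ induces a perfect pairing on $\gr A$, so $\gr A$ is Gorenstein and its grading is a self-dual filtration. By uniqueness, the largest filtration $J'$ of $\gr A$ is invariant under the action of $E^\times$ given by the grading. So $J'$ has an adapted basis of homogeneous elements. Let $u'$ be its weight vector and $u^*$ the vector of degrees, and lift the basis to $A$.

Each inequality in \eqref{E:polytope} for $A$ is either strict at $u^*$ or is also one of the inequalities for $\gr A$. Hence $(1-\epsilon)u^*+\epsilon u'$ satisfies \eqref{E:polytope} for $A$ when $\epsilon>0$ is small. If $u'\neq u^*$, then (1) for $\gr A$ shows that this vector is lexicographically larger than $u^*$, a contradiction.
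\end{proof}

\subsection{The canonical degeneration}

The rings $A_\xi$ have length at most $\deg L=2g-2$. Fix a positive integer $e$ that is divisible by $(2g-1)!$ and by the integers of Lemma~\ref{L:artin}(2) for all $n\leq2g-2$. Replacing $e$ by a multiple will rescale all of our constructions. Set
\[
r_p=\frac e{c_p-1}\in\bZ\qquad(p\in P),
\]
and let $J_{*,\xi}$ be the largest self-dual filtration of level $e$ on $A_\xi$.

\begin{defn}
For $a\in\bZ$, let $\cI^a\subset\cO_C$ be the ideal of functions $h$ such that $r_p\ord_p(h)\geq a$ for all $p\in P$, and $h\in J^a_{*,\xi}$ for all $\xi\in\Xi$. The \emph{canonical filtration} of the canonical ring is
\[
F_C^\lambda H_m=\begin{cases}H^0(C,\cI^{\lambda+me}L^m)&\text{if }\lambda\leq0,\\0&\text{if }\lambda>0.\end{cases}
\]
\end{defn}

This filtration is multiplicative, and its weights on $H_m$ lie in $[-me,0]$. It is trivial if $C$ is stable. By Lemma~\ref{L:artin}(3) it commutes with extension of $k$. The next lemma relates self-duality to the Gorenstein condition.

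\begin{lem}\label{L:rees}
Let $\xi\in\Xi$, and let $\eta$ generate $L_\xi$. Let $(J^a)_{a\in\bZ}$ be a multiplicative filtration of $A_\xi$ by ideals, with $J^0=A_\xi$ and $J^a=0$ for large $a$. Set $B=\bigoplus_aJ^at^{-a}$. The dualizing module $\omega_B\subset L_\xi[t^{\pm1}]$, relative to $\bA^1$, equals $t^e\eta B$ if and only if $J$ is self-dual of level $e$.
\end{lem}

\begin{proof}
Choose $x\in A_\xi$ whose residue is transcendental over $k$. Then $A_\xi$ is finite over $k(x)$, the ring $B$ is finite and free over $k(x)[t]$, and $\omega_B=\Hom_{k(x)[t]}(B,k(x)[t])\,dx$. The generator $\eta$ corresponds to a functional $\tr:A_\xi\to k(x)$ that gives a perfect pairing. So for $h\in A_\xi$, the element $ht^{-a}\cdot t^e\eta$ lies in $\omega_B$ if and only if $\tr(hJ^b)=0$ for all $b>e-a$. This says that $h\in\Ann(J^{>e-a})$.
\end{proof}

\begin{prop}\label{P:construction}
The filtration $F_C$ comes from a filtration $f_C:\Theta_k\to\cM$ of $C$. If $C$ is reduced, then so is $f_C(0)$.
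\end{prop}

\begin{proof}
Let $Y$ be the nodal curve obtained from $\widetilde C$ by regluing the nodes of $C$. By Lemma~\ref{L:branches}, for $a\geq2e$ the ideal $\cI^a$ is the pushforward of $\cO_Y(-\sum\lceil a/r_p\rceil p)$. Thus $\cI^{a+2e}=\cI^a\cI^{2e}$ for $a\geq2e$, and $\bigoplus_{a\geq0}\cI^a$ is finitely generated. It follows that $\bigoplus_{m\geq0}\fa_m$ is finitely generated, where
\[
\fa_m=\bigoplus_{i\geq0}\cI^{me-i}t^i\subset\cO_C[t].
\]
Let $\cX'$ be its relative $\Proj$ over $C\times\bA^1$. This is an equivariant flat projective family over $\bA^1$, equal to $C\times\bG_m$ where $t\neq0$.

For $h\in\cI^a$ with $0\leq a\leq me$, we have $(ht^{me-a})^{2e}=h^{2e}(t^e)^{2(me-a)}$ with $h^{2e}\in(\cI^{2e})^a$. So $\cX'$ is covered by the chart where $t^e\in\fa_1$ is invertible and the charts where a local section $h$ of $\cI^{2e}\subset\fa_2$ is invertible.

Such a section $h$ kills the functions that vanish on $Y$, and multiplies $\cO_Y$ into $\cO_C$. Hence the charts of the second kind are open subsets of the blow-up $\cY'$ of $Y\times\bA^1$ along the ideals $(t_p,t^{r_p})$. Together they contain the proper transform of $Y\times\{0\}$. The blow-up $\cY'$ is a family of nodal curves, and its exceptional curve over $p$ has coordinate $z_p=t_p/t^{r_p}$. The sections $t^e$ and $\cI^{2e}$ have no common zero on $\cY'$, so there is a finite morphism $\cY'\to\cX'$.

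The first chart is $\cU=\Spec_C\bigoplus_{a\in\bZ}\cI^at^{-a}$. Its central fiber is the spectrum of
\begin{equation}\label{E:gr}
\bigoplus_{a\geq0}\cI^a/\cI^{a+1}\ \subset\ \prod_{p\in P}k[z_p]\times\prod_{\xi\in\Xi}\gr A_\xi.
\end{equation}
This subalgebra contains all large powers of each $z_p$. The inclusion therefore shows that the central fiber has no embedded points, and that its components are the images of the exceptional curves and the non-reduced components of $C$. In particular $\cU$ is Cohen--Macaulay.

We claim that $\omega_{\cU/\bA^1}=t^eL\otimes\cO_\cU$. Both sides are $S_2$ and they agree where $t\neq0$, so it suffices to check this at the generic points of the central fiber. On a non-reduced component it is Lemma~\ref{L:rees}. On an exceptional curve it is the identity
\[
t^e\,\frac{dt_p}{t_p^{c_p}}=\frac{dz_p}{z_p^{c_p}}.
\]
Thus the fibers of $\cX'$ are Gorenstein. The dualizing sheaf has degree $c_p-1$ on the exceptional curve over $p$, degree $d_j$ on a non-reduced component, and degree $\ell_j$ on the proper transform of a reduced component $C_j$.

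The proper transforms with $\ell_j\leq0$ are smooth rational bridges and tails, and they lie in the locus where $\cX'$ is a family of nodal curves. Contract them, as in the usual stabilization of nodal curves, to obtain an equivariant family $\cX$. Contracting a bridge changes no degrees. Contracting a tail lowers the degree of the adjacent exceptional curve to $c_p-2=d_j>0$. Hence $\cX$ is a family of canonically polarized curves. If $C$ is reduced, then so is $\cX_0$, by \eqref{E:gr}.

The sheaf $\omega_{\cX'/\bA^1}$ is the pullback of $\omega_{\cX/\bA^1}$ twisted by an effective exceptional divisor, so the two have the same pluricanonical sections. The regularity of $t^{-\lambda}s$ can be tested at the generic points of $\cX'_0$. On the exceptional curves and the non-reduced components it says that $s\in H^0(\cI^{\lambda+me}L^m)$. On the proper transform of $Y$ it says that $\lambda\leq0$ or $s|_Y=0$. Since $J_{*,\xi}^{>e}=0$, this is exactly the filtration $F_C$.
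\end{proof}

Now let $f$ be any filtration of $C$, with total space $\cX$. Let $\cX_j$ be the normalization of the closure of $(C_j)_{\mathrm{red}}\times\bG_m$ in $\cX$. On a normal model $\cW$ that dominates both $\cX_j$ and $\widetilde C_j\times\bA^1$, the pullback of $\omega_{\cX/\bA^1}$ is $L+\Phi_j$ for a divisor $\Phi_j$ supported on $\cW_0$. If $n_j$ is the multiplicity of $C_j$, the usual intersection formula for the total weight (see \cite{BHJ}) reads
\begin{equation}\label{E:intersection}
\kappa(f)=\sum_jn_j(2L\cdot\Phi_j+\Phi_j^2).
\end{equation}

Write $\Phi_j^C$ for the divisors attached to $f_C$. On a non-reduced component, $\Phi_j^C=-e\cW_0$, which contributes $-2en_jd_j$. On a reduced component, the family $\cX'$ gives the divisor
\[
\Phi_j'=-\sum_{p\in P\cap\widetilde C_j}(c_p-1)G_p,
\]
where $G_p$ is the Cartier divisor cut out by $(t_p,t^{r_p})$. We have $\Phi_j^C\leq\Phi_j'$, with equality if $\ell_j\geq0$. In that case the contribution is $-\sum(c_p-1)^2r_p=-e(d_j-\ell_j)$. If $\ell_j=-1$, then $\cX_j=\bP^1\times\bA^1$, with weights $-me+ir_p$ for $0\leq i\leq md_j$. The contribution is then $-2ed_j+ed_j^2/(d_j+1)$. Adding these up gives
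\begin{equation}\label{E:kappa}
\kappa(f_C)=e\big(\beta(C)-(4g-4)\big).
\end{equation}
If $C$ is not stable, this number is negative and $\sigma(f_C)=e$.

\begin{lem}\label{L:consistency}
The canonical filtration of $C_0=f_C(0)$ is the one given by the $\bG_m$-action on $C_0$. In particular, $\mu(f_{C_0})=\mu(f_C)$.
\end{lem}

\begin{proof}
The set $P(C_0)$ consists of the points $z_p=0$, with the same conductances $c_p$. The non-reduced generic local rings of $C_0$ are the rings $\gr A_\xi$, whose largest filtrations are given by their gradings, by Lemma~\ref{L:artin}(4).

Let $s\neq0$ be a section of $\omega_{C_0}^m$ of weight $\lambda$. On the exceptional curve over $p$, it is either zero or vanishes to order $(\lambda+me)/r_p$. In $\gr A_\xi$ it is homogeneous of degree $\lambda+me$. Hence $s\in F_{C_0}^\lambda$. If $\lambda<0$, then $s$ vanishes on the remaining components, where the action is trivial. So $s$ is nonzero on an exceptional curve or at some $\xi$, and $s\notin F^{\lambda+1}_{C_0}$. For $\lambda=0$ the last statement is automatic. Since $F_{C_0}$ is $\bG_m$-invariant, the lemma follows.
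\end{proof}

\subsection{Optimality of the canonical degeneration}

\begin{lem}[Leading order]\label{L:leading}
If $f$ is a filtration of $C$ with $\sigma(f)\leq e$, then $\kappa(f)\geq\kappa(f_C)$. If equality holds, then every $s\in F^{a-me}H_m$ has the following properties:
\begin{enumerate}
\item $r_p\ord_p(s)\geq a$ for all $p\in P$;
\item if $a>0$, then $s$ vanishes in the residue field of every $\xi\in\Xi$;
\item if $a>me$, then $s$ vanishes on every reduced component.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling $f$ and $e$ by the same factor, we may assume that each $\cX_j$ has reduced central fiber. We work on a model $\cW$ that also dominates the surfaces attached to $f_C$ and $\cX'$. We claim that $\Phi_j\geq\Phi_j^C$.

On a reduced curve, the weights of the sections of an equivariant line bundle lie between its extreme weights at fixed points. So $t^{me}s$ is regular on $\cX_j$ for every $s\in H^0(\widetilde C_j,L^m)$. Since $L^m$ is globally generated for $m\gg0$, this gives
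\begin{equation}\label{E:lower}
\Phi_j\geq-e\cW_0.
\end{equation}
This proves the claim for non-reduced components.

Let $C_j$ be a reduced component. The divisor $L+\Phi_j^C$ is nef over $\bA^1$, and $L+\Phi_j$ is pulled back from $\cX_j$. By the negativity lemma, it suffices to compare coefficients along a component $G$ of the central fiber of $\cX_j$. Let $q\in\widetilde C_j$ be the center of $G$, or any point if $G$ dominates $\widetilde C_j$, and put $\rho=\ord_G(t_q)\geq0$.

At the generic point of $G$, the surface $\cX_j$ is smooth over $\bA^1$, and $t_q$ is $t^\rho$ times a unit. So $dt_q/t_q$ is a regular section of $\omega_{\cX_j/\bA^1}$ there. By the trace map, $\omega_{\cX_j/\bA^1}$ is contained in the pullback of $\omega_{\cX/\bA^1}$. The local generator $dt_q/t_q^{c_q}$ of $L$ therefore has order at least $-(c_q-1)\rho$ along $G$ as a section of $L+\Phi_j$. Together with \eqref{E:lower}, this gives
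\[
\operatorname{coeff}_G\Phi_j\geq-\min\{e,(c_q-1)\rho\}.
\]
If $q\in P$, the right side is $\operatorname{coeff}_G\Phi_j'$. If $q\notin P$, the right side is at least $0=\operatorname{coeff}_G\Phi_j'$. As $\Phi_j'\geq\Phi_j^C$, the claim follows.

Put $V=\Phi_j-\Phi_j^C\geq0$. The $j$-th terms of \eqref{E:intersection} for $f$ and $f_C$ differ by
\[
n_j\big(V\cdot(L+\Phi_j)+V\cdot(L+\Phi_j^C)\big)\geq0.
\]
If this is zero, then both summands vanish, so $V^2=0$. By Zariski's lemma $V$ is a multiple of $\cW_0$, and since $d_j>0$ we get $V=0$. Thus equality implies $\Phi_j=\Phi_j^C$ for all $j$. The three properties then follow by restricting $t^{me-a}s$ to the surfaces $\cX_j$.
\end{proof}

To compare lower order terms we need to allow filtrations that are not known to come from a map $\Theta_k\to\cM$. Let $F$ be a multiplicative $\bZ$-indexed filtration of a Veronese subring of the canonical ring, such that $F^{-me}H_m=H_m$. Then $\bigoplus_mF^{a-me}H_m$ is a homogeneous ideal, which defines an ideal sheaf $\cJ^a\subset\cO_C$. We have
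\[
F^{a-me}H_m\subset H^0(C,\cJ^aL^m),
\]
with equality when $m$ is large relative to $a$.

\begin{defn}
Such a filtration $F$ is \emph{tight} if $F^1H_m=0$, every local section $h$ of $\cJ^a$ satisfies $r_p\ord_p(h)\geq a$ for $p\in P$, and the stalks $\cJ^a_\xi$ form a self-dual filtration of level $e$ for every $\xi\in\Xi$.
\end{defn}

\begin{lem}[Lower order]\label{L:lower}
If $F$ is tight, then either $F=F_C$, or $\|F\|_m>\|F_C\|_m$ for $m\gg0$.
\end{lem}

\begin{proof}
Suppose first that $\cJ^a=\cI^a$ for all $a$. Then $F\subset F_C$. All weights are nonpositive, so $\|F\|_m>\|F_C\|_m$ unless the two filtrations agree on $H_m$. For $m\gg0$ the $m$-th Veronese subring of the Rees algebra of $F_C$ is generated in degree $m$. So agreement on one such $H_m$ implies $F=F_C$.

Otherwise, let $a\geq1$ be minimal with $\cJ^a\neq\cI^a$. Lemma~\ref{L:artin}(1) gives $\cJ^a_\xi\subset J^a_{*,\xi}$ for every $\xi$, and hence $\cJ^a\subsetneq\cI^a$. For $m\gg0$, the weights smaller than $a-1-me$ then have the same multiplicities for $F$ and $F_C$. The weight $a-1-me$ has larger multiplicity for $F$. So the sums $\sum|\lambda|^{m^2}$ for $F$ and for $F_C$ differ by at least
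\[
(me-a+1)^{m^2}-(\dim H_m)(me-a)^{m^2}.
\]
This is positive for $m\gg0$, because $(1+1/(me-a))^{m^2}$ grows exponentially in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
Let $f$ be a filtration of $C$. If $C$ is stable, then $f_C$ is trivial, and Lemma~\ref{L:leading} with $e$ large gives $\kappa(f)\geq0$.

Suppose that $C$ is not stable. If $\sigma(f)=0$, then $\kappa(f)=0$ and there is nothing to prove. Otherwise rescale $f$ and $e$ so that $\sigma(f)=e$. Then $\|f\|_m$ and $\|f_C\|_m$ both tend to $e$, so we are done if $\kappa(f)>\kappa(f_C)$. By Lemma~\ref{L:leading} we may therefore assume that $\kappa(f)=\kappa(f_C)$. We must show that $f=f_C$ or that $\|f\|_m>\|f_C\|_m$ for $m\gg0$.

If $F^{-me}H_m\neq H_m$ for all $m\gg0$, then
\[
\|f\|_m\geq e+\frac1m>e(\dim H_m)^{1/m^2}\geq\|f_C\|_m\qquad(m\gg0).
\]
Otherwise $F^{-me}H_m=H_m$ on a Veronese subring, and by Lemma~\ref{L:lower} it suffices to show that $F$ is tight. The condition at $P$ is Lemma~\ref{L:leading}(1).

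Fix $\xi\in\Xi$, and choose $s\in H_m$ that generates $L^m$ at $\xi$. The open subset of $\cX$ where $t^{me}s$ does not vanish is the spectrum of $\bigoplus_a\Gamma(C_s,\cJ^a)t^{-a}$. This algebra is finitely generated, and $\cJ^1_\xi$ is nilpotent by Lemma~\ref{L:leading}(2). So $\cJ^a_\xi=0$ for large $a$.

The localization $B=\bigoplus_a\cJ^a_\xi t^{-a}$ has a unique maximal homogeneous ideal, and $\omega_B$ is invertible because $\cX$ has Gorenstein fibers. Thus $\omega_B$ has a homogeneous generator $t^b\eta$. Since $t^{me}s$ generates $\omega_B^m$, we have $b=e$. By Lemma~\ref{L:rees}, the filtration $\cJ_\xi$ is self-dual of level $e$.

Finally, a section in $F^1H_m$ vanishes on the reduced components by Lemma~\ref{L:leading}(3), and at each $\xi$ it lies in $\cJ_\xi^{me+1}L^m=0$. So it is zero, and $F$ is tight.
\end{proof}

In particular, $M(C)=\mu(f_C)$ for every $C$.

\subsection{The canonical degeneration in families}

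Let $R=k[[\pi]]$, with fraction field $K$, and let $\cC\to\Spec R$ be a family in $\cM$ with fibers $C_K$ and $C_0$. We make finite extensions of $R$ freely. So we may assume that the components, singular branches and canonical filtration of the geometric generic fiber are defined over $K$.

\begin{lem}\label{L:beta}
We have $\beta(C_0)\leq\beta(C_K)$. If equality holds, then:
\begin{enumerate}
\item no non-reduced component of $C_0$ lies in the closure of a reduced component of $C_K$;
\item for every $p\in P(C_0)$ there is $b\in P(C_K)$, specializing to $\nu(p)$, such that $c_b=c_p$ and $\ord_p(h|_{C_0})\geq\ord_b(h|_{C_K})$ for all $h\in\cO_{\cC,\nu(p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The family is smooth at the generic point of a reduced component of $C_0$. So such a component lies in the closure of exactly one component of $C_K$, and that component is reduced. Fix a reduced component of $C_K$, with invariants $d$, $\ell$, $\beta$. Let $C_j$ run over the reduced components of $C_0$ in its closure. We show that $\sum\beta_j\leq\beta$. If there are no $C_j$, the inequality is strict, so assume that there are some.

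Choose a regular semistable model $S\to\Spec R$ of the normalization of our component, which maps to $\cC$ and is unchanged over the smooth locus of $\cC\to\Spec R$. After further blow-ups and base change, we may arrange the following. The points with positive conductance on the generic fiber extend to disjoint sections $b$. The curves $\widetilde C_j$ are pairwise disjoint components of $S_0$ that miss these sections. Each $\widetilde C_j$ meets the rest of $S_0$ exactly at its points $q$ with $c_q>0$.

Let $W$ run over the connected components of the union of the other components of $S_0$. Let $\partial W\neq\emptyset$ be the set of points where $W$ meets the curves $\widetilde C_j$, and let $B_W$ be the set of sections $b$ that meet $W$. Put
\[
d_W=\deg L|_W\geq0,\qquad \ell_W=2p_a(W)-2+\#\partial W+\#B_W.
\]
Comparing degrees on the two fibers of $S$ gives
\[
d=\sum d_j+\sum d_W,\qquad \ell=\sum\ell_j+\sum\ell_W.
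\]
On $S$ we have $L=\omega_{S/R}(\sum c_bb+V)$, where $V$ is supported on the curves $W$. Restriction to $\widetilde C_j$ shows that the component of $W$ through $q\in\partial W$ has coefficient $c_q-1$ in $V$. So $V\cdot W=-\sum_{q\in\partial W}(c_q-1)$, and
\begin{equation}\label{E:degree}
d_W+\sum_{q\in\partial W}(c_q-1)=\ell_W+\sum_{b\in B_W}(c_b-1).
\end{equation}

Call $C_j$ \emph{dangling} if $\ell_j=-1$. It then has a single point $q$ with $c_q>0$, and $c_q=d_j+2\geq3$. Let $n_W$ be the number of dangling components that meet $W$. If $B_W=\emptyset$, then \eqref{E:degree} gives $\ell_W\geq n_W$. If $B_W\neq\emptyset$, the definition of $\ell_W$ gives $\ell_W\geq n_W$, unless $p_a(W)=0$, $\#B_W=1$ and $\#\partial W=n_W$. There are thus two cases.

In the first case, $\ell_W\geq n_W$ for all $W$. Then $\ell\geq\sum\max(\ell_j,0)$, so
\[
\beta=d+\ell\geq\sum\big(d_j+\max(\ell_j,0)\big)\geq\sum\beta_j.
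\]
Equality implies that no $C_j$ is dangling, and that $d_W=\ell_W=0$ for all $W$.

In the second case, $S_0$ consists of a single exceptional $W$ together with dangling components, and $\ell=-1$. The function $x^2/(x+1)$ is increasing and strictly superadditive for $x>0$, so again $\beta\geq\sum\beta_j$. Equality implies that there is only one $C_j$, and that $d_W=\ell_W=0$.

This proves the inequality. Suppose now that $\beta(C_0)=\beta(C_K)$. Then every $W$ has $d_W=0$, so it is contracted to a point of $\cC$. This proves (1).

Since $\ell_W=0$, either $\#\partial W=2$ and $B_W=\emptyset$, or $\#\partial W=\#B_W=1$. In the former case \eqref{E:degree} gives $c_q=1$ at both points. So a point $p\in P(C_0)$, say on $\widetilde C_j$, has $\partial W=\{p\}$ and $B_W=\{b\}$ for some $W$. Then \eqref{E:degree} gives $c_b=c_p$.

Let $h\in\cO_{\cC,\nu(p)}$ be nonzero on $C_j$. Near $W$, write $\operatorname{div}h=D+V'$, with $D\geq0$ horizontal and $V'\geq0$ supported on $W$. From $\operatorname{div}h\cdot W=0$ we get
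\[
\ord_p(h|_{C_0})\geq V'\cdot\widetilde C_j=-V'\cdot W=D\cdot W\geq\ord_b(h|_{C_K}).
\]
This proves (2).
\end{proof}

\begin{prop}[Specialization]\label{P:specialization}
Suppose that $C_K$ is not stable. Then either $\mu_m(f_{C_0})>\mu_m(f_{C_K})$ for $m\gg0$, or $f_{C_K}$ extends to a filtration $\Theta_R\to\cM$ of $\cC$ with special fiber $f_{C_0}$.
\end{prop}

\begin{proof}
The curve $C_0$ is not stable either, so both norms tend to $e$. If $\beta(C_0)<\beta(C_K)$, then \eqref{E:kappa} gives the first alternative. So assume that $\beta(C_0)=\beta(C_K)$, and hence that $\kappa(f_{C_0})=\kappa(f_{C_K})$.

For $m\gg0$, intersect $F_{C_K}$ with the free $R$-module $H^0(\cC,\omega^m_{\cC/R})$ and reduce modulo $\pi$. This gives a multiplicative filtration $F$ for $C_0$, with the same weights as $F_{C_K}$. Its ideal $\cJ^a$ is the flat limit of the ideal $\cI^a$ of $C_K$. We check that $F$ is tight. Its weights lie in $[-me,0]$, and the condition at $P(C_0)$ is Lemma~\ref{L:beta}(2).

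Let $\xi$ be a non-reduced generic point of $C_0$, and let $O=\cO_{\cC,\xi}$. By Lemma~\ref{L:beta}(1), $O[1/\pi]=\prod A_{\xi'}$ is a product of non-reduced generic local rings of $C_K$. The stalk $\cJ^a_\xi$ is the reduction modulo $\pi$ of $O\cap\prod J^a_{*,\xi'}$. So $\cJ_\xi^a\cJ_\xi^{e+1-a}=0$. For a finite $O$-module $N$ without $\pi$-torsion, we have
\[
\len(N/\pi N)=\sum_{\xi'}\len(N_{\xi'})\len\big(O/(\xi',\pi)\big).
\]
Hence the lengths of $\cJ^a_\xi$ and $\cJ^{e+1-a}_\xi$ add up to the length of $A_\xi$. Since $A_\xi$ is Gorenstein, these two ideals are the annihilators of each other. Thus $F$ is tight.

By Lemma~\ref{L:lower}, either the first alternative holds or $F=F_{C_0}$. In the latter case, let $\cA$ be a sufficiently divisible Veronese subring of the Rees algebra of the filtration over $R$. It is flat over $R[t]$, and its bigraded pieces are finite over $R$. Modulo $\pi$ it is generated over $k[t]$ in its lowest positive degree, so by Nakayama's lemma the same holds for $\cA$ over $R[t]$. Thus $\Proj\cA\to\bA^1_R$ is an equivariant flat projective family. It restricts to $f_{C_K}$ over $K$ and to $f_{C_0}$ over $k$, so it is the required extension.
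\end{proof}

\begin{lem}[Generic behavior]\label{L:generic}
Let $T$ be an integral scheme of finite type, and let $\cC\to T$ be a family in $\cM$. There is a dominant morphism of finite type $T'\to T$ and a filtration of $\cC_{T'}$ over $T'$ that restricts to the canonical filtration on every geometric fiber.
\end{lem}

\begin{proof}
After a dominant base change, we may spread out the canonical filtration of the geometric generic fiber to a filtration $f$ over $T$. Choose $m_0$ such that the $m_0$-th Veronese subring of its Rees algebra is generated in degree $m_0$.

After a further dominant base change, we may also spread out the components, their normalizations, the singular branches and the filtrations $J_{*,\xi}$. We may assume that all $d_j$, $\ell_j$ and $c_q$ are constant. Near its generic point, a non-reduced component is a finite flat family of Artinian algebras over its reduction. By Chevalley's theorem, the set of patterns of these algebras is constant on a dense open set. So after shrinking $T$, the filtrations $J_{*,\xi}$ restrict to the largest self-dual filtrations on every fiber.

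Shrinking once more, we may assume for every geometric fiber $C$ that the filtration $F$ induced by $f$ satisfies $F\subset F_C$ on $H_{m_0}$. It then does so on the whole Veronese subring. Also $\kappa(f)=\kappa(f_C)$ by \eqref{E:kappa}.

Let $\cA\subset\cA'$ be the Rees algebras of $F$ and $F_C$, graded by $m$. By \eqref{E:total}, the dimension of $\cA'_m/\cA_m$ is bounded. So for $s\in\cA'_m$, the submodule of $\cA'/\cA$ generated by $s$ defines a sheaf with finite support on $\cX=\Proj\cA$. In other words, $s$ is a section of $\omega^m_{\cX/\bA^1}$ outside finitely many closed points. Since $\cX$ is a Cohen--Macaulay surface, $s\in\cA_m$. Hence $F=F_C$.
\end{proof}

\subsection{The main stratification theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
By part (1), $M(C)=\mu(f_C)$, and this vanishes exactly when $C$ is stable. Let $T\to\cM$ be a morphism from a scheme of finite type. By Lemma~\ref{L:generic} and noetherian induction, there is a surjection of finite type $T'\to T$ over which the canonical filtrations form a family. So $M$ is constructible on $T$. By Proposition~\ref{P:specialization}, it does not decrease under specialization. Therefore every $\cM_{\leq c}$ is open.

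For $c>0$, let $\cS_c\subset\Filt(\cM_{\leq c})$ be the open and closed substack where $\mu=c$ and $\sigma=e$. If $f$ is a geometric point of $\cS_c$ and $C=f(1)$, then $\mu(f)=c\geq M(C)$, so $f=f_C$ by part (1). Conversely, if $M(C)=c$, then $M(f_C(0))=c$ by Lemma~\ref{L:consistency}, so $f_C$ lies in $\cS_c$. Thus $\ev_1:\cS_c\to\cM_{\leq c}$ has image $\{M=c\}$, and each of its geometric fibers has at most one point.

A filtration over any base is determined, up to unique isomorphism, by the filtrations that it induces on the bundles $\pi_*\omega^m$. Over a valuation ring these are determined by their generic fibers. Hence $\ev_1$ is representable and separated. It is locally of finite type. It is quasi-compact, because the part of $T'$ where $M=c$ surjects onto $\cS_c\times_\cM T$ whenever $T$ maps to $\cM_{\leq c}$.

Finally, consider a family over $k[[\pi]]$ in $\cM_{\leq c}$ whose generic fiber has $M=c$. The first alternative of Proposition~\ref{P:specialization} is impossible. So the canonical filtration extends after a finite base change, and the extension lies in $\cS_c$. By the valuative criterion, $\ev_1$ is proper. It is therefore finite and radicial, and hence a closed immersion by \cite[Corollary 2.1.9]{HL}.
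\end{proof}

\section{Moduli of reduced singular curves}\label{S:reduced}

\subsection{The centers of the reduced strata}

Let $\cM^{\mathrm{red}}\subset\cM$ be the open substack of reduced curves. By Proposition~\ref{P:construction}, it is preserved by the canonical degeneration, so it inherits a $\Theta$-stratification. The \emph{center} of a stratum $\cS_c$ is the union of the connected components of $\Grad(\cM^{\mathrm{red}}_{\leq c})$ that contain the graded points $f_C(0)$.

\begin{thm}\label{T:centers}
The stack $\cM^{\mathrm{red}}$ has finitely many strata, and the center of each stratum has a projective good moduli space. Moreover, every family in $\cM^{\mathrm{red}}$ over the fraction field of a discrete valuation ring extends to a family in $\cM^{\mathrm{red}}$ over some extension of that ring.
\end{thm}

\begin{proof}
For the stable locus this is the theorem of Deligne and Mumford. Let $\cZ$ be the disjoint union of the other centers.

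Define an \emph{atom} to be the curve obtained from a graded Gorenstein singularity $\Spec G$ by adding a smooth point at infinity to each branch. Here $G\subset\prod_pk[z_p]$ has conductances $c_p\geq2$, and $z_p$ has weight $r_p$. By Proposition~\ref{P:construction}, a point of $\cZ$ is obtained from a nonempty collection of atoms and a stable pointed curve with trivial action, which may be disconnected or empty. Each marked point is glued to a point at infinity. Some of the other points at infinity are glued in pairs, and the rest have $c_p\geq3$. Conversely, the proof of Lemma~\ref{L:consistency} shows that every such curve of genus $g$ lies in $\cZ$. Since $\deg\omega=2g-2$, there are finitely many combinatorial types.

The smoothing parameter of each glued node has nonzero weight, so these nodes persist in an equivariant family over any base $T$. Cutting along them decomposes the family, \'etale locally on $T$, into a family of stable pointed curves and families of atoms.

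Consider a family of atoms. Linearizing the action at the sections at infinity gives coordinates $z_p$, locally on $T$. The complement of these sections is $\Spec G$, for a flat graded algebra $G\subset\prod\cO_T[z_p]$ with $G_0=\cO_T$. The inclusion is injective on fibers, so its cokernel is flat. By Rosenlicht's description of the dualizing sheaf, a form
\[
\eta=\sum_pu_p\frac{dz_p}{z_p^{c_p}},\qquad u_p\in\cO_T^\times,
\]
generates $\omega_{G/T}$ if and only if $G$ is its own orthogonal for the pairing $\sum_p\operatorname{Res}_p(hh'\eta)$. A homogeneous generator of this form exists locally on $T$. \'Etale locally, we can rescale the $z_p$ so that all $u_p=1$. The remaining choices form a torsor under
\[
H=\{(\zeta_p)\in\textstyle\prod_p\bG_m\mid \zeta_p^{c_p-1}\text{ is independent of }p\}.
\]

Let $\Lambda$ be the scheme of graded subalgebras of $\prod\Bbbk[z_p]/(z_p^{c_p})$ that have rank one in degree zero and are Lagrangian for $\sum dz_p/z_p^{c_p}$. It is closed in a union of products of Grassmannians, so it is projective. We have shown that the stack of atoms with labeled branches and given conductances is $\Lambda/H$. The identity component of $H$ is the image of the grading torus, which acts trivially on $\Lambda$. So $\Lambda/H$ has the projective good moduli space $\Lambda/\!/\pi_0(H)$.

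It follows that $\cZ$ is a finite disjoint union of quotients, by finite groups of relabelings, of products of stacks $\Lambda/H$ and stacks of stable pointed curves. This proves the first assertion. It also shows that $\cZ$ satisfies the existence part of the valuative criterion.

Now let $C_K$ be a reduced curve over the fraction field of $R$ that is not stable. After an extension of $R$, the curve $f_{C_K}(0)$ is defined over $K$ and extends over $R$. Hence the closure of the point $C_K$ in $\cM^{\mathrm{red}}\times\Spec R$ meets the closed fiber. This stack is locally noetherian, so the specialization is realized by a discrete valuation ring dominating $R$.
\end{proof}

\subsection{The stack of curves with normalization $\bP^1$}

In this subsection $\Bbbk=\mathbb C$. Recall from \cite{DHSTV} that $\Crimp^d(\bP^1)$ is the proper algebraic space of finite morphisms $\bP^1\to C$ for which $\cO_C\to\cO_{\bP^1}$ is injective with cokernel of length $d$. A flat family of finite subschemes $Z\subset\bP^1$, together with subalgebras of $\cO_Z$ of corank $d$, defines a family of crimpings by pinching. The group $\SL_2$ acts on $\Crimp^d(\bP^1)$.

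\begin{prop}\label{P:crimp}
Let $d\geq2$.
\begin{enumerate}
\item The space $\Crimp^d(\bP^1)$ contains a nonzero effective $1$-cycle on which every line bundle has degree zero. In particular, it is not projective.
\item The stack $\Crimp^d(\bP^1)/\SL_2$ has no $\Theta$-stratification whose semistable locus admits a good moduli space.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X=\Crimp^d(\bP^1)$. Let $x$ be the coordinate on $\bP^1$, and let $y=1/x$. We define two families of crimpings, each parameterized by $s\in\bP^1$. The crimping $A_s$ is given by the subalgebra of $\mathbb C[x]/(x^d)\times\mathbb C[y]/(y^d)$ spanned by the elements $(s^ix^i,y^i)$ for $0\leq i<d$. The crimping $B_s$ pinches the divisor $\{x(x^{d-1}-s)=0\}+[\infty]$ to a point.

Both $A_0$ and $B_0$ pinch the divisor $d[0]+[\infty]$ to a point. Both $A_\infty$ and $B_\infty$ pinch $[0]+d[\infty]$. The automorphism $x\mapsto\tau x$ acts by
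\[
A_s\mapsto A_{\tau^{-2}s},\qquad B_s\mapsto B_{\tau^{d-1}s}.
\]
So $A$ and $B$ are two torus orbit closures that join the same fixed points in opposite directions.

(1) The space $B\SL_2$ is $3$-connected, so every class in $H^2(X,\mathbb Q)$ lifts to $\SL_2$-equivariant cohomology. Let $\alpha$ be the difference of the weights of a lift at the two fixed points, suitably normalized. By localization, the class has degree $\alpha/(d-1)$ on $B$ and degree $-\alpha/2$ on $A$. Thus it has degree zero on $2A+(d-1)B$.

(2) Suppose that we have a $\Theta$-stratification, and that $A_0$ is unstable. Its Harder--Narasimhan filtration is unique, so it is preserved by the diagonal torus, which fixes $A_0$. The filtration is therefore given by a cocharacter $\gamma$ of that torus.

For one of the two families, say $D\in\{A,B\}$, we have $\lim_{t\to0}\gamma(t)D_s=D_0$ for all $s\in\bA^1$. This gives a connected family of filtrations, which lies in every invariant open neighborhood of $D_0=A_0$. So the filtration of $D_1$ given by $\gamma$ belongs to the stratum of $A_0$. But the involution $x\mapsto1/x$ fixes $D_1$ and carries $\gamma$ to $\gamma^{-1}$, which defines a different filtration. This contradicts the injectivity of $\ev_1$ on the stratum.

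Hence $A_0$ is semistable, and so is its translate $A_\infty$. By openness, the complete curve $B$ lies in $X^{\mathrm{ss}}$. If $X^{\mathrm{ss}}/\SL_2$ had a good moduli space, the morphism from $X^{\mathrm{ss}}$ to that space would be affine. It would also contract $B$, which is contained in a single orbit closure. This is impossible.
\end{proof}

\begin{thebibliography}{DHSTV}

\bibitem[AFS]{AFS} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Singularities with $\bG_m$-action and the log minimal model program for $\overline M_g$}, J. Reine Angew. Math. 721 (2016).

\bibitem[AHL]{AHL} J. Alper and D. Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

\bibitem[BC]{BC} L. Battistella and F. Carocci, \emph{A smooth compactification of the space of genus two curves in projective space via logarithmic geometry and Gorenstein curves}, arXiv:2008.13506.

\bibitem[BGS]{BGS} S. Bozlee, C. Guevara and D. Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, arXiv:2307.10013.

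\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem[BHLX]{BHLX} H. Blum, D. Halpern-Leistner, Y. Liu and C. Xu, \emph{On properness of K-moduli spaces and optimal degenerations of Fano varieties}, Selecta Math. 27 (2021).

\bibitem[CY]{CY} D. Chen and F. Yu, \emph{Gorenstein singularities with $\bG_m$-action and moduli spaces of holomorphic differentials}, arXiv:2507.09078.

\bibitem[DHSTV]{DHSTV} J. Dai, D. Halpern-Leistner, M. Sun, N. Tang and J. Veliz, \emph{Proper moduli spaces of isolated non-normal singularities}, arXiv:2608.27403.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627, version of 2022.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

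\bibitem[Od]{Od} Y. Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. 177 (2013).

\bibitem[Sch]{Sch} D. Schmeidler, \emph{The nucleolus of a characteristic function game}, SIAM J. Appl. Math. 17 (1969).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Moduli of Curves''.

\bibitem[TV]{TV} L. Tasin and F. Viviani, \emph{The Hassett--Keel program via $\Theta$-stability}, arXiv:2608.14099.

\end{thebibliography}

\end{document}
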